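\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Om}{\Omega}
\newcommand{\LL}{\mathcal L}
\newcommand{\hoch}{\mathscr H}
\newcommand{\cohoch}{\widehat{\mathscr H}}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\si}{s^{-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\E}{\mathsf E}
\newcommand{\Eu}{\mathsf E^{\mathsf u}}
\newcommand{\DS}{\mathsf S^{2}}

\begin{document}
\title{Power maps on free loop spaces via wedges of 2-spheres}
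\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hess's theorem that the coHochschild complex of a
double suspension is an integral chain model of its free loop space and of the
power maps on that space. On words of length $n$, the required homotopy is
determined by two singular chains in the free loop space of a wedge of $n$
two-spheres. There is a single obstruction to finding them. For $n\geq2$ it
vanishes because a cyclic group has no first cohomology with coefficients in a
permutation module, and for $n=1$ it is removed by using constant loops.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $S^1=\rr/\zz$, and let $\LL X$ be the space of all maps from $S^1$ to a
space $X$. For a positive integer $r$, running $r$ times around a loop defines
the \emph{power map}
$$P_r:\LL X\to \LL X,\qquad (P_r\gamma)(t)=\gamma(rt).$$
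Any bracketing of the $r$-fold concatenation gives a homotopic map.

If $X\simeq|K|$ for a reduced simplicial set $K$, a small candidate for the
chains on $\LL X$ is the coHochschild complex $\cohoch(C_*K)$, a twisted tensor
product of $C_*K$ and its cobar construction. When $K$ is a double suspension,
the cobar construction is a tensor Hopf algebra, whose convolution power
$\lambda_r$ yields an endomorphism $\widetilde\lambda_r=\Id\otimes\lambda_r$ of
$\cohoch(C_*K)$. The main theorem of Hess's article \cite[Theorem 5.1]{hess}
asserts that $\widetilde\lambda_r$ is a chain model of $P_r$. The purpose of
this note is to prove that theorem directly (Theorem \ref{thm:main}).

\subsection{History}
Goodwillie \cite{goodwillie} and Burghelea and Fiedorowicz \cite{bf} identified
$H_*\LL X$ with the Hochschild homology of the chains on the based loop space.
The smaller coalgebra model is studied in \cite{jm}, \cite{hps} and
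\cite{rivera}. For suspensions it reduces to the two-term complex of a tensor
algebra found in \cite{lq}. Its geometric counterpart is the model of Carlsson
and Cohen \cite{cc}, and our map $\zeta_0$ is a chain version of their
construction.

In characteristic zero, the power maps were matched with the operations of
Gerstenhaber--Schack and Loday \cite{loday} by Burghelea, Fiedorowicz and Gajda
\cite{bfg} and by Vigu\'e-Poirrier \cite{vigue}. Berest, Ramadoss and Zhang
\cite{brz} gave the Koszul dual statement for Lie models. From this circle of
ideas we borrow the fact that power maps commute with Connes' operator up to a
factor of $r$. In particular, Lemma \ref{lem:identities} is a form of Loday's
identities; compare also \cite[\S2.2]{brz}.

The only treatment of the integral theorem that we know is that of \cite{hess},
where essential contributions are attributed to Rognes. It starts from the
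B\"okstedt--Hsiang--Madsen description of $P_r$ by edgewise subdivision, and
transports it through Artin--Mazur totalization to a twisted cartesian product.
It then invokes the comparison map of \cite{hps} and the comultiplicativity of
Szczarba's map, and concludes by an induction over a family of models. Those
models are double suspensions of disjoint unions of simplices, hence (for
nonempty unions) wedges of 2-spheres up to homotopy. We keep the idea of working
universally on such spaces. Their loop spaces are not acyclic in general, so we
compute the one homology group that matters.

\subsection{Summary of results}
Section \ref{sec:algebra} contains the algebra. For a suspension, the
coHochschild complex splits by word length, and in length $n$ both the twisting
and the power map are given by elements of the group ring $\zz[\Sigma_n]$. We
need two identities between these elements (Lemma \ref{lem:identities}).

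In Section \ref{sec:topology} we map this complex to $S_*\LL X$ by concatenating
and rotating loops (Proposition \ref{prop:model}). For $X=S^2\wedge Y$, any $n$
points of $Y$ give a map from a wedge of $n$ two-spheres to $X$. This reduces
the construction of the homotopy, for all $Y$ and in all degrees at once, to two
equations on the wedge (Lemma \ref{lem:sharp}), which we solve in Proposition
\ref{prop:solve}.

This argument uses only the Bott--Samelson theorem and textbook singular
homology. It also shows that the comparison map is a quasi-isomorphism for every
simply connected simplicial double suspension, whether $1$-reduced or not. The
remaining clause of Hess's theorem concerns arbitrary reduced $K$ and does not
mention power maps. We derive it from the classical theorems of Szczarba and
Goodwillie. No result of \cite{hess} or \cite{hps} is used.

\subsection{Notation and conventions}
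\begin{itemize}
\item Chain complexes are non-negatively graded and free over $\zz$. Thus
quasi-isomorphisms are chain homotopy equivalences, and our results pass to any
commutative ground ring by extension of scalars. Signs follow the Koszul rule,
and the suspension satisfies $d(sv)=-s\,dv$.

\item Elements of the tensor algebra $TV$ are written as words. The group
$\Sigma_n$ acts on $V^{\otimes n}$ on the left, by
$\sigma(v_1\cdots v_n)=\pm v_{\sigma^{-1}(1)}\cdots v_{\sigma^{-1}(n)}$. We let
$\tau$ be the $n$-cycle with $\tau(v_1\cdots v_n)=\pm v_2\cdots v_nv_1$, and put
$N=1+\tau+\cdots+\tau^{n-1}$.

\item Spaces are compactly generated. The functors $C_*$ and $S_*$ are the
normalized simplicial and singular chains. We write $\times$ for the
Eilenberg--Zilber shuffle product, which is natural, strictly associative and
strictly graded commutative. The affine singular $1$-simplex of $\rr$ from
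$\theta$ to $\theta'$ is $[\theta,\theta']$, and the cycle $\iota\in S_1(S^1)$
is the image of $[0,1]$. Maps induced by $P_r$ are again called $P_r$.

\item As in \cite{hess}, $\E$ and $\Eu$ are the reduced and unreduced simplicial
suspensions, and $\DS=\E\Eu$. A \emph{simplicial double suspension} is $\E^2L$
for a pointed simplicial set $L$, or $\DS M$ for a simplicial set $M$.
\end{itemize}

\section{The coHochschild complex and its power maps}\label{sec:algebra}

We first recall the coHochschild complex and its relation to the Hochschild
complex. We then specialize to suspensions and introduce the power maps.

\subsection{Definition of the coHochschild complex}
Let $C=\zz\oplus\overline C$ be a connected chain coalgebra, with
comultiplication $c\mapsto\sum c'\otimes c''$, and set $\si1=0$. The cobar
construction $\Om C$ is the algebra $T(\si\overline C)$ with
$d\si c=-\si dc+\sum(-1)^{|c'|}\si c'\,\si c''$.

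\begin{defn}\label{defn:cohoch}
The \emph{coHochschild complex} $\cohoch(C)$ is $C\otimes\Om C$ with the
differential
\begin{align*}
d(c\otimes w)={}&dc\otimes w+(-1)^{|c|}c\otimes dw
 -\sum(-1)^{|c'|}c'\otimes(\si c'')w\\
&+\sum(-1)^{(|c'|-1)(|c''|+|w|)}c''\otimes w(\si c').
\end{align*}
\end{defn}

The next lemma is well known (see \cite{jm}, and \cite{rt} for the approach by
resolutions). It plays no part in the discussion of power maps.

\begin{lem}\label{lem:hoch}
The complex $\cohoch(C)$ is chain homotopy equivalent to the Hochschild complex
$\hoch(\Om C)$.
\end{lem}

\begin{proof}
Let $A=\Om C$, and let $J$ be the kernel of the multiplication
$A\otimes A\to A$. As $A$ is a tensor algebra, the derivation
$\partial w=w\otimes1-1\otimes w$ identifies $J$ with the free graded bimodule
on $\si\overline C$. The cone $Q$ of $J\to A\otimes A$ is therefore a resolution
of $A$ which, as a graded bimodule, is free on $C$. Here $1\in C$ stands for
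$1\otimes1$, and $c\in\overline C$ for $s\partial\si c$. The Leibniz rule for
$\partial$ gives
$$d_Qc=dc-\sum(-1)^{|c'|}c'\cdot\si c''+\sum\si c'\cdot c'',$$
so $Q/[A,Q]=\cohoch(C)$. Both $Q$ and the two-sided bar resolution of $A$ are
semifree, as one sees by filtering by the degree of the generators. They are
thus homotopy equivalent as bimodules, and it remains to divide by commutators.
\end{proof}

\subsection{Power maps}
For a chain complex $V$, set
$$\cohoch[V]=TV\oplus\bigoplus_{n\geq1}s(V^{\otimes n}),\qquad
d(sw)=(\tau-1)w-s\,dw,$$
where the subcomplex $TV$ has its usual differential. If all elements of
$\overline C$ are primitive, as they are for $C=C_*\E L$, then Definition
\ref{defn:cohoch} says that
\begin{equation}\label{eqn:primitive}
\cohoch(C)=\cohoch[\si\overline C],
\end{equation}
with $1\otimes w=w$ and $sv\otimes w=s(vw)$. Being a sum of $\zz$ and of mapping
cones of maps between tensor powers, $\cohoch[-]$ preserves quasi-isomorphisms.

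\begin{defn}\label{defn:power}
Make $TV$ a Hopf algebra by declaring $V$ primitive, and let
$\lambda_r:TV\to(TV)^{\otimes r}\to TV$ be the iterated comultiplication
followed by the multiplication. The \emph{algebraic power map} on $\cohoch[V]$
is given by
$$\widetilde\lambda_r(w)=\lambda_r(w),\qquad
\widetilde\lambda_r\big(s(vw)\big)=s\big(v\lambda_r(w)\big)
\qquad(v\in V,\ w\in TV).$$
\end{defn}

Under \eqref{eqn:primitive} this is $\Id\otimes\lambda_r$, the power map that
\cite[Example 4.9]{hess} assigns to a simplicial double suspension. As there, it
is always the primitively generated Hopf algebra structure that is meant, also
for $\DS M$.

To compute $\lambda_r$ of a word, colour its letters by $1,\dots,r$ in all
possible ways, sort by colour keeping the order within each colour, and add the
results. So, for fixed $r$ and $n\geq1$, there are $\ell,\ell'\in\zz[\Sigma_n]$,
independent of $V$, such that
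$$\widetilde\lambda_r(w)=\ell w,\qquad\widetilde\lambda_r(sw)=s(\ell'w)
\qquad(w\in V^{\otimes n}).$$
The first identity below says that $\widetilde\lambda_r$ is a chain map.

\begin{lem}\label{lem:identities}
In $\zz[\Sigma_n]$ we have $\ell(\tau-1)=(\tau-1)\ell'$ and $N\ell=r\ell'N$.
\end{lem}

\begin{proof}
It is enough to test both identities on a word $v_1w=v_1\cdots v_n$ whose
letters are distinct basis elements of degree $0$. Let $\langle f\rangle$ be the
part of a noncommutative polynomial $f$ in which each $v_i$ occurs exactly once,
and put $g=(1+v_2)\cdots(1+v_n)$. The description by colourings gives
\begin{align*}
\lambda_r(v_1w)&=\big\langle((1+v_1)g)^r\big\rangle
 =\sum_{i=0}^{r-1}\langle g^iv_1g^{r-i}\rangle,\\
\lambda_r(wv_1)&=\big\langle(g(1+v_1))^r\big\rangle
 =\sum_{i=1}^{r}\langle g^iv_1g^{r-i}\rangle.
\end{align*}
The second line minus the first is $\lambda_r(w)v_1-v_1\lambda_r(w)$, which
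proves the first identity.

By the first line, the terms of $N\ell(v_1w)$ that begin with $v_1$ add up to
$r\langle v_1g^r\rangle=rv_1\lambda_r(w)$. So do those of $r\ell'N(v_1w)$,
because $\ell'$ leaves the first letter in place. Moreover $N\ell\tau=N\ell$ by
the first identity, so neither side changes when the test word is rotated. The
terms beginning with any other $v_i$ therefore agree as well.
\end{proof}

\section{The topological power map and its model}\label{sec:topology}

This section is devoted to the following statement, which contains
\cite[Theorem 5.1]{hess}.

\begin{thm}\label{thm:main}
Let $K$ be a reduced simplicial set, and let $X\simeq|K|$. There is a chain map
$\zeta:\cohoch(C_*K)\to S_*\LL X$ with the following properties.
\begin{enumerate}
\item It is a quasi-isomorphism if $K$ is $1$-reduced, or if $K=\DS M$ with
$M\neq\emptyset$.
\item If $K$ is a simplicial double suspension, then for every $r\geq1$ the
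square
$$\xymatrix{\cohoch(C_*K)\ar[d]_{\widetilde\lambda_r}\ar[r]^-{\zeta}
 &S_*\LL X\ar[d]^{P_r}\\
\cohoch(C_*K)\ar[r]^-{\zeta}&S_*\LL X}$$
is chain homotopy commutative.
\end{enumerate}
\end{thm}

\begin{ex}\label{ex:spheres}
For $X=S^m$ with $m\geq2$, the model has basis $x^k$, $sx\otimes x^k$
($k\geq0$), where $|x|=m-1$. If $m$ is odd, $\widetilde\lambda_r$ multiplies
both elements by $r^k$. If $m$ is even, then $x^2$ is primitive and the factor
is $r^{\lceil k/2\rceil}$.
\end{ex}

We deduce Theorem \ref{thm:main} from a natural version for spaces. Until
\S\ref{sec:end}, $Y$ is a pointed CW complex, and
$$Z=S^1\wedge Y,\qquad X=S^1\wedge Z,\qquad
U=\ker\big(S_*Y\to S_*(\mathrm{pt})\big),\qquad V=sU.$$

\begin{thm}\label{thm:natural}
There is a quasi-isomorphism $\zeta:\cohoch[V]\to S_*\LL X$ and, for each
$r\geq1$, a chain homotopy between $\zeta\widetilde\lambda_r$ and $P_r\zeta$,
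all natural in $Y$.
\end{thm}

\subsection{A chain model of the free loop space}
Let $j:V\to S_*Z$ send $su$ to the image of $\iota\times u$. This is a chain
map, and it induces $H_*V\cong\widetilde H_*Z$ by the suspension isomorphism.
Each $z\in Z$ gives a based loop $\gamma_z(t)=t\wedge z$ in $X$. Let
$m_n(z_1,\dots,z_n)\in\Om X\subset\LL X$ be the loop that runs through
$\gamma_{z_1},\dots,\gamma_{z_n}$, spending time $1/n$ on each. Finally, let
$$\rho:\rr\times\LL X\to\LL X,\qquad\rho(\theta,\gamma)(t)=\gamma(t+\theta),$$
be the rotation action.

Define $\zeta_0:\cohoch[V]\to S_*\LL X$ by sending $1$ to the constant loop at
the basepoint and, for $w=v_1\cdots v_n$ with $n\geq1$, setting
$$\zeta_0(w)=(m_n)_*(jv_1\times\cdots\times jv_n),\qquad
\zeta_0(sw)=\rho_*\big([0,\tfrac1n]\times\zeta_0(w)\big).$$
Rotation by $1/n$ permutes the arguments of $m_n$ cyclically, so
\begin{equation}\label{eqn:rotate}
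\rho(\tfrac1n,-)_*\,\zeta_0(w)=\zeta_0(\tau w).
\end{equation}
Hence $\zeta_0$ is a chain map. It is natural in $Y$.

\begin{prop}\label{prop:model}
The maps $TV\to S_*\Om X$ and $\cohoch[V]/TV\to S_*(\LL X,\Om X)$ induced by
$\zeta_0$ are quasi-isomorphisms, and therefore so is $\zeta_0$. The first of
them is multiplicative in homology.
\end{prop}

\begin{proof}
Let $\Gamma$ be the monoid of Moore loops in $X$, and let $\nu$ denote rescaling
of a loop to length $1$, so that $\nu:\Gamma\to\Om X$ is an equivalence of
H-spaces. Regard $z\mapsto\gamma_z$ as a map $Z\to\Gamma$, and extend
$V\to S_*Z\to S_*\Gamma$ to an algebra map $\alpha:TV\to S_*\Gamma$. Since $Z$
is connected, the Bott--Samelson theorem \cite{bs} says that $Z\to\Gamma$
induces an isomorphism $T\widetilde H_*(Z;\Bbbk)\cong H_*(\Gamma;\Bbbk)$ for
every field $\Bbbk$. Thus $\alpha$ is a quasi-isomorphism over every field,
hence over $\zz$. As $\zeta_0=\nu_*\alpha$ on $TV$, the claims about the first
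map follow.

For the second, let $I$ be the unit interval and consider
$$g:I\times Z\times\Gamma\to\LL X,\qquad
g(t,z,\omega)=\nu\big(\gamma_z|_{[t,1]}\cdot\omega\cdot\gamma_z|_{[0,t]}\big).$$
This maps the trivial fibration over $I\times Z$ to the evaluation fibration
$e:\LL X\to X$. It is a homotopy equivalence on fibres, and it covers the map
$I\times Z\to X$ that collapses $Z'=\partial I\times Z\cup I\times*$. Since $X$
is simply connected, $g$ induces an isomorphism
$$H_*(I\times Z,Z';H_*\Gamma)\cong H_*(X,*;H_*\Om X)$$
between the $E^2$-terms of the relative Serre spectral sequences. It is
therefore a homology isomorphism $(I\times Z,Z')\times\Gamma\to(\LL X,\Om X)$.

Now
$g(t,z_1,\gamma_{z_2}\cdots\gamma_{z_n})=\rho\big(t/n,m_n(z_1,\dots,z_n)\big)$,
so on $\cohoch[V]/TV=sV\otimes TV$ the map $\zeta_0$ is
$$sv\otimes w\mapsto g_*\big([0,1]\times jv\times\alpha w\big).$$
Both $\alpha$ and the map $sv\mapsto[0,1]\times jv$ from $sV$ to
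$S_*(I\times Z,Z')$ are quasi-isomorphisms, and the K\"unneth theorem completes
the proof.
\end{proof}

\subsection{The universal examples}
Fix $n\geq1$. Let $Y_n$ be the discrete space $\{0,1,\dots,n\}$, based at $0$.
Its double suspension $W_n$ is a wedge of $n$ two-spheres. The associated
complex $V_{(n)}$ has zero differential and a basis $x_i=s([i]-[0])$,
$1\leq i\leq n$, in degree $1$.

Permuting the points of $Y_n$ gives \emph{right} actions
$$c\cdot\sigma=\sgn(\sigma)\,(\sigma^{-1})_*c$$
of $\Sigma_n$ on $\cohoch[V_{(n)}]$ and on $S_*\LL W_n$. By naturality they
commute with $\zeta_0$, with $P_r$, with rotation of loops, and with the left
actions on words. The word $\mathbf x=x_1\cdots x_n$ satisfies
$\mathbf x\cdot\sigma=\sigma\mathbf x$, because its letters have odd degree.
Hence the chains
$$a=\zeta_0(\mathbf x)\in S_n\LL W_n,\qquad
b=\zeta_0(s\mathbf x)\in S_{n+1}\LL W_n$$
satisfy
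\begin{equation}\label{eqn:ab}
da=0,\qquad db=a\cdot(\tau-1).
\end{equation}

Let $\pi_i:Y_n\to Y_n$ send $i$ to $0$ and fix the other points. We discard the
chains of loops that omit one of the spheres, by setting
$$D=S_*\LL W_n\Big/\sum_{i=1}^n\operatorname{im}(\pi_i)_*.$$
The right action, $P_r$, and the operators $\rho_*(\xi\times-)$ for
$\xi\in S_*\rr$ all descend to $D$.

For an arbitrary $Y$, a point $y\in Y^n$ is a based map $Y_n\to Y$, and so
induces a map $W_n\to X$. Applying this map to loops defines
$\ev:\LL W_n\times Y^n\to\LL X$. To a chain $c\in S_*\LL W_n$ we associate the
linear map $c^\sharp:V^{\otimes n}\to S_*\LL X$ of degree $|c|-n$ given by
$$c^\sharp(su_1\cdots su_n)
=(-1)^{\sum_i(n-i)|u_i|}\ev_*(c\times u_1\times\cdots\times u_n).$$
It is natural in $Y$.

\begin{lem}\label{lem:sharp}
The map $c^\sharp$ depends only on the class of $c$ in $D$, and
$$(dc)^\sharp=d\circ c^\sharp-(-1)^{|c|-n}c^\sharp\circ d,\qquad
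(c\cdot\sigma)^\sharp=c^\sharp\circ\sigma,\qquad
(P_rc)^\sharp=P_r\circ c^\sharp.$$
Moreover $a^\sharp(w)=\zeta_0(w)$ and $b^\sharp(w)=\zeta_0(sw)$ for
$w\in V^{\otimes n}$.
\end{lem}

\begin{proof}
The loop $\ev(\pi_i\gamma,y)$ is independent of $y_i$, and $u_i$ maps to zero in
$S_*(\mathrm{pt})$. Thus $((\pi_i)_*c)^\sharp=0$.

The sign in the definition of $c^\sharp$ is the Koszul sign for moving the $n$
symbols $s$ to the front. The resulting map
$\kappa:V^{\otimes n}\to U^{\otimes n}$ therefore satisfies
$d\kappa=(-1)^n\kappa d$ and $\kappa\sigma=\sgn(\sigma)\sigma\kappa$. The three
formulas follow, since $\ev(\sigma^{-1}\gamma,y)=\ev(\gamma,\sigma y)$ and
$\ev(P_r\gamma,y)=P_r\ev(\gamma,y)$.

Finally, $a$ is the image of $\iota\times\cdots\times\iota$ under
$(t_1,\dots,t_n)\mapsto m_n(t_1\wedge1,\dots,t_n\wedge n)$, and $\ev(-,y)$ takes
this loop to $m_n(t_1\wedge y_1,\dots,t_n\wedge y_n)$. Interleaving the factors
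$\iota$ with the $u_i$ cancels the sign, so $a^\sharp(w)=\zeta_0(w)$. The
formula for $b^\sharp$ follows because $\ev(-,y)$ commutes with rotation.
\end{proof}

The only homology group of $D$ that we need is the following.

\begin{lem}\label{lem:permutation}
If $n\geq2$, then $H_{n+1}D$ is free abelian, with a basis that is permuted by
the right action of $\tau$. Consequently, every class in $H_{n+1}D$ that is
killed by $N$ lies in the image of $\tau-1$.
\end{lem}

\begin{proof}
The $\pi_i$ are commuting idempotents. Dividing by their images amounts to
taking the image of the idempotent $\prod_i(1-(\pi_i)_*)$, and so commutes with
homology. By Proposition \ref{prop:model}, $H_*D$ can thus be computed from the
part of $\cohoch[V_{(n)}]$ spanned by the $w$ and $sw$ in which every letter
$x_i$ occurs. If $F_k$ is the span of such words of length $k$, we obtain an
isomorphism of right $\Sigma_n$-modules
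$$H_{n+1}D\cong\ker(\tau-1:F_n\to F_n)\oplus\coker(\tau-1:F_{n+1}\to F_{n+1}).$$
In this formula $\tau$ acts on the left, by signed rotation of words.

The elements $\sigma\mathbf x$ form a basis of $F_n$. The distinct orbit sums
$N\sigma\mathbf x$ form a basis of the kernel, and
$(N\sigma\mathbf x)\cdot\tau=N\sigma\tau\mathbf x$.

A word in $F_{n+1}$ has exactly one repeated letter $x_i$, and the cokernel
splits accordingly as $R_1\oplus\cdots\oplus R_n$. Since $n\geq2$, some letter
of the word occurs only once, so its $n+1$ rotations are distinct. Each $R_i$ is
therefore free abelian. The right action of $\tau$ permutes the $n$ summands
cyclically, and $\tau^n=1$. Hence a basis of $R_1$ and its translates form a
basis of the cokernel permuted by $\tau$.

If $N$ kills a class, then its coefficients add up to zero over each orbit of
basis elements, and so the class lies in the image of $\tau-1$.
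\end{proof}

\subsection{Compatibility with power maps}
Lemma \ref{lem:permutation} fails for $n=1$, and there we have to adjust $b$. By
Proposition \ref{prop:model}, $H_2\LL S^2$ is generated by $[b]$ and by the
class of $\zeta_0(x_1x_1)\in S_2\Om S^2$. Evaluation
$e_*:H_2\LL S^2\to H_2S^2=\zz$ kills the second generator, and it is split by
the inclusion $k$ of the constant loops. The second generator thus spans
$\ker e_*$, which contains $k_*e_*[b]-[b]$. We may therefore fix a cycle
$\ve\in S_2\Om S^2$ such that $b+\ve$ is homologous to a cycle of constant
loops. Put
$$b'=b+\ve\quad\text{if }n=1,\qquad b'=b\quad\text{if }n\geq2.$$

\begin{prop}\label{prop:solve}
For all $n,r\geq1$ there are $p\in D_{n+1}$ and $q\in D_{n+2}$ such that
\begin{align}
P_ra-a\cdot\ell&=dp,\label{eqn:p}\\
P_rb'-b'\cdot\ell'&=p\cdot(\tau-1)+dq.\label{eqn:q}
\end{align}
\end{prop}

\begin{proof}
Proposition \ref{prop:model} identifies the Pontryagin algebra $H_*\Om W_n$ with
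$TV_{(n)}$, and the $x_i$ are primitive for degree reasons. On based loops $P_r$
is the diagonal followed by the multiplication, so it induces $\lambda_r$. Thus
$[P_ra]=[\zeta_0(\ell\mathbf x)]=[a\cdot\ell]$, and we can choose $p$ satisfying
\eqref{eqn:p}.

If $n=1$, then $\tau=\ell'=1$, and \eqref{eqn:q} only asks that $P_r[b']=[b']$.
This holds because $P_r$ fixes constant loops.

Let $n\geq2$. By \eqref{eqn:ab}, \eqref{eqn:p} and Lemma \ref{lem:identities},
the chain
$$z=P_rb-b\cdot\ell'-p\cdot(\tau-1)$$
has boundary $a\cdot\big(\ell(\tau-1)-(\tau-1)\ell'\big)=0$. We show that
$[z]\cdot N=0$ by means of the circle action.

For a cycle $c$ of $D$, let $B[c]=[\rho_*([0,1]\times c)]$. The action $\rho$
factors through $S^1$. Hence, if $\xi$ is any $1$-chain in $\rr$ from $0$ to an
integer $m$, then $\rho_*(\xi\times c)$ is a cycle representing $mB[c]$. We use
this twice. From \eqref{eqn:rotate} we get
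$b\cdot\tau^i=\rho_*([\frac in,\frac{i+1}n]\times a)$, and from
$\rho(\theta,P_r\gamma)=P_r\rho(r\theta,\gamma)$ we get
$\rho_*([0,1]\times P_rc)=P_r\rho_*([0,r]\times c)$. Therefore
$$[b\cdot N]=B[a]\qquad\text{and}\qquad BP_r=rP_rB.$$
Since $(\tau-1)N=0$ and $r\ell'N=N\ell$, it follows that
$$r[z]\cdot N=rP_r[b\cdot N]-[b\cdot N]\cdot\ell=B[P_ra-a\cdot\ell]=0.$$
By Lemma \ref{lem:permutation} we may cancel $r$, and then write
$z=p'\cdot(\tau-1)+dq$ with $p'$ a cycle. Replacing $p$ by $p+p'$ preserves
\eqref{eqn:p} and gives \eqref{eqn:q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:natural}]
Put $\zeta(1)=\zeta_0(1)$ and $h(1)=0$. For $w\in V^{\otimes n}$, $n\geq1$, put
$$\zeta(w)=a^\sharp(w),\qquad\zeta(sw)=(b')^\sharp(w),\qquad
h(w)=p^\sharp(w),\qquad h(sw)=q^\sharp(w).$$
These maps are natural in $Y$, and $\zeta$ does not depend on $r$.

By Lemma \ref{lem:sharp}, $\zeta$ differs from $\zeta_0$ only on the direct
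summand $sV$ of $\cohoch[V]$, and there by the chain map
$sv\mapsto\ve^\sharp(v)$, which takes values in $S_*\Om X$. So $\zeta$ is a
chain map inducing the same two maps as $\zeta_0$ in Proposition
\ref{prop:model}. By the five lemma it is a quasi-isomorphism.

Applying Lemma \ref{lem:sharp} to \eqref{eqn:p} and \eqref{eqn:q}, we find
\begin{align*}
(dh+hd)(w)&=(dp)^\sharp(w)=P_r\zeta(w)-\zeta(\ell w),\\
(dh+hd)(sw)&=\big(dq+p\cdot(\tau-1)\big)^\sharp(w)
 =P_r\zeta(sw)-\zeta\big(s(\ell'w)\big).
\end{align*}
That is, $dh+hd=P_r\zeta-\zeta\widetilde\lambda_r$.
\end{proof}

\begin{rmk}
The adjustment by $\ve$ cannot be omitted. For $n=1$, Menichi \cite{menichi}
showed that $[b]=B[a]$ is not represented by constant loops, so $[\ve]$ is the
element $[\zeta_0(x_1x_1)]$ of order two in $H_2\LL S^2\cong\zz\oplus\zz/2$. By
Example \ref{ex:spheres}, $P_2$ kills this element. Hence
$P_2[b]=[b]+[\ve]\neq[b]$, whereas $\widetilde\lambda_2(sx_1)=sx_1$.
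\end{rmk}

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:end}
When $K$ is not a double suspension, we use two classical results about the
realization $G$ of its Kan loop group. The classifying space of $G$ satisfies
$\mathsf BG\simeq|K|$.
\begin{itemize}
\item Szczarba's twisting cochain gives a map of chain algebras
$\Om C_*K\to S_*G$, which is a quasi-isomorphism if $K$ is $1$-reduced
\cite{szczarba}, \cite{ht}.
\item There is a quasi-isomorphism $\hoch(S_*G)\to S_*\LL\mathsf BG$
\cite[\S V.1]{goodwillie}, \cite{bf}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A homotopy equivalence induces a homotopy equivalence of free loop spaces that
commutes with $P_r$, so we may vary $X$ within its homotopy type.

Suppose that $K=\E^2L$, or that $K=\DS M$ with $M\neq\emptyset$. We may take
$X=S^2\wedge Y$, where $Y$ is $|L|$, or is $|M|$ based at any vertex. The free
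complexes $\si\overline C_*K$ and $V$ both have homology
$\widetilde H_{*+1}X$, so there is a quasi-isomorphism from the first to the
second. By \eqref{eqn:primitive} it induces a quasi-isomorphism
$\cohoch(C_*K)\to\cohoch[V]$, which commutes with every $\widetilde\lambda_r$.
Its composite with the map of Theorem \ref{thm:natural} satisfies (1) and (2).

If $K=\DS\emptyset$, which is a circle, only (2) is asserted. Let $\zeta$ be the
composite $\cohoch(C_*K)\to C_*K\to S_*|K|\to S_*\LL|K|$ of the projection, the
canonical map, and the inclusion of the constant loops. Then
$\zeta\widetilde\lambda_r=\zeta=P_r\zeta$.

For all other $K$, only (1) is asserted. Let $\zeta$ be the composite
$$\cohoch(C_*K)\xrightarrow{\simeq}\hoch(\Om C_*K)\to\hoch(S_*G)
\xrightarrow{\simeq}S_*\LL\mathsf BG,$$
in which the first map comes from Lemma \ref{lem:hoch}. If $K$ is $1$-reduced,
then Szczarba's map and its tensor powers are quasi-isomorphisms. Filtering the
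Hochschild complexes by length shows that the middle map is one as well.
\end{proof}

\begin{rmk}
The case $M=\emptyset$ has to be excluded from (1). There $\Om C_*K=\zz[x]$ with
$|x|=0$, and $\widetilde\lambda_2(x)=2x$. On $H_0\LL S^1$, however, $P_2$ maps
the basis of components injectively to itself, and so has no eigenvalue $2$.

For the circle one could instead make $g=1+x$ group-like. The general formula of
\cite[Remark 4.8]{hess} then reads $g^i\mapsto g^{ri}$ and
$sx\otimes g^{i-1}\mapsto sx\otimes g^{ri-1}$, and (2) holds for this map too.
Indeed, the differential is zero, and it suffices to send $g^i$ and
$sx\otimes g^{i-1}$ to cycles in the component of loops of degree $i$ that $e$
maps to the standard generators of $H_0S^1$ and $H_1S^1$.
\end{rmk}

\end{document}
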